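\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\KC}{{\mathbb C}}
\newcommand{\KZ}{{\mathbb Z}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title{Terminal Fano varieties and the Picard groups of their deformations}
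\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a normal complex projective variety. In this paper a {\em deformation of $X$} is a flat projective morphism
\[\pi:\X\lra\Delta\]
to a sufficiently small disc, with $\X_0\simeq X$. The other fibers are allowed to be singular. If they are smooth, $\pi$ is a {\em smoothing}. Suppose that $X$ has canonical singularities and is {\em almost Fano}, i.e., $-K_X$ is nef and big. Then line bundles on $X$ extend to $\X$, and this gives an injection $\Pic(X)\to\Pic(\X_t)$. It need not be onto.

The following invariance results are known.
\begin{enumerate}
\item The Picard group is constant in a smoothing of a terminal Gorenstein almost Fano threefold (Jahnke and Radloff, \cite{JR}). The local input is Grothendieck's factoriality theorem for complete intersections.
\item The class group and the Picard number are constant in a deformation of a $\KQ$--factorial terminal Fano variety (de Fernex and Hacon, \cite{dFH}, building on \cite{KM92}).
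\item The class group is constant for a klt Fano variety which is smooth in codimension two and $\KQ$--factorial in codimension three (Totaro, \cite{To}).
\end{enumerate}
In \cite{To}, \S 4, Totaro asks for minimal assumptions under which the Picard group itself is constant. We give the optimal answer in terms of discrepancies. For a point $\xi\in X$, not necessarily closed, let $c(\xi)$ be its codimension. Let $\mld_\xi(X)$ be the minimum of the log discrepancies $A(E)$ of the prime divisors $E$ over $X$ with center $\overline{\{\xi\}}$. Consider the condition
\[\mld_\xi(X)>\Big\lfloor\frac{c(\xi)}{2}\Big\rfloor\quad\mbox{for every singular point }\xi\in X.\tag{$*$}\]

We show that {\em $(*)$ implies
\[\Pic(X)\simeq\Pic(\X)\simeq\Pic(\X_t)\]
for every deformation of an almost Fano variety $X$ of any dimension} (Theorem~\ref{pic}). For a threefold, $(*)$ says exactly that $X$ is terminal. We do not assume that $X$ is Gorenstein, $\KQ$--factorial or a local complete intersection, that its singularities are isolated, or that $\X_t$ is smooth. The weaker inequality $\mld_\xi(X)>(c(\xi)-1)/2$ still makes $\Pic(\X_t)/\Pic(X)$ torsion free. Examples in the last section show that both bounds are sharp in every dimension $\ge3$. For cones, the result mirrors Wi\'sniewski's theorem that a Fano $n$--fold of index $>n/2+1$ has Picard number one (\cite{Wi}).

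The rank of the Picard group is controlled by flops, and the torsion of the quotient by a local version of bend and break. Two results from recent preprints are used: the existence of free rational curves on log Fano orbifolds (\cite{Xu}, \cite{CT}) and the upper bound for minimal log discrepancies (\cite{La}). They are stated as Theorems~\ref{free} and~\ref{bound}.

\section{Log Terminal Singularities}

An {\em arc} in a normal complex space $V$ is a holomorphic germ $(\KC,0)\to V$ whose image is not contained in the singular locus. We call it {\em movable} if, on some disc around $0$, it is a uniform limit of holomorphic maps to $V_{reg}$. Arcs through smooth points are movable. The aim of this section is to find movable arcs through log terminal points. We begin with a form of Newton approximation.

\begin{lemma}\label{patch}
Let $q:V\to B$ be a finite map from a connected normal complex space onto a domain $B\subset\KC^N$, unramified over $\{\delta\neq0\}$ for some holomorphic function $\delta$. Let $C\subset\KC$ be a compact disc or annulus. Let $f:C\to V$ be holomorphic, such that $\delta qf$ has $e$ zeros, counted with multiplicity, and none on $\partial C$.

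If all germs of $f$ are movable, then $f$ is a uniform limit of holomorphic maps $f_k:C\to V_{reg}$ such that $qf_k-qf$ is polynomial of degree $<e$.
\end{lemma}

\begin{proof}
For $y$ in a relatively compact neighborhood of $qf(C)$ and small $b\in\KC^N$ we have
\[\delta(y+\delta(y)b)=\delta(y)(1+O(|b|)).\]
Let $w\in V$ lie over $y$. If $\delta(y)\ne0$, the segment from $y$ to $y+\delta(y)b$ therefore lifts to a path starting at $w$. Call its end point $\Phi(w,b)$. If $\delta(y)=0$, put $\Phi(w,b)=w$. The map $\Phi$ is continuous because $q$ is finite, and then holomorphic because $V$ is normal. It satisfies $\Phi(w,0)=w$, and $\Phi(w,b)\in V_{reg}$ for $w\in V_{reg}$.

Let $U\subset C$ be a union of small disjoint closed discs around the zeros of $\delta qf$, and let $g_k:U\to V_{reg}$ converge uniformly to $f$. For large $k$ the function $\delta qg_k$ has $e$ zeros in $U$. Let $a_k$ be the polynomial map of degree $<e$ which interpolates $qg_k-qf$ at these zeros, with multiplicities. Hermite's integral formula over $\partial U$ shows $a_k\to0$. By the maximum principle, the holomorphic maps
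\[b_k=\frac{qf+a_k-qg_k}{\delta qg_k}\]
tend to zero on $U$. Hence $\Phi(g_k,b_k):U\to V_{reg}$ is a lift of $qf+a_k$ converging to $f$. Outside smaller discs, $qf+a_k$ has a unique lift close to $f$, since $q$ is unramified there. The two lifts agree on the overlap and define $f_k$.
\end{proof}

For the rest of this section $X$ is an affine klt variety of dimension $n$. Let $\gamma$ be an arc in $X$ and $x_1$ a smooth point of $X$ on its image. By Bertini, a general linear projection $q:X\to\KC^n$ is finite and \'etale along the whole fiber through $x_1$. So $q\gamma$ is not contained in the branch locus. We call such a projection {\em adapted to $\gamma$}.

Choose $\delta$ vanishing on the branch locus with $\delta q\gamma\not\equiv0$. Lemma~\ref{patch} then applies, on a fixed small disc, to all maps close to $\gamma$. This gives:

\begin{corollary}\label{closed}
Suppose an arc in $X$ is, on some disc, a uniform limit of holomorphic maps all of whose germs are movable. Then it is movable.
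\end{corollary}

We need the following theorem of Xu (\cite{Xu}, Theorem~3.1), see also Chen and Tseng (\cite{CT}).

\begin{theorem}\label{free}
Let $(F,\Theta)$ be a projective klt pair of positive dimension, with $\Theta=\sum(1-1/r_i)\Theta_i$ for integers $r_i\geq 2$ and $-(K_F+\Theta)$ ample. Let $F^\circ$ be an open subset, with complement of codimension $\ge2$, on which $F$ and the support of $\Theta$ are smooth. Let $\F\to F^\circ$ be the stack of $r_i$--th roots along the $\Theta_i$. Then there is a morphism $\alpha:\PN_1\to\F$, non--constant in $F$, which is free, i.e., $\alpha^*T_{\F}$ is globally generated.
\end{theorem}

The next proof adapts to arcs the method by which \cite{Xu} moves rational curves off exceptional divisors. In particular, the induction along a minimal model program and the choice of root stacks are taken from there.

\begin{proposition}\label{move}
Let $\mu:Y\to X$ be a projective log resolution which is an isomorphism over $X_{reg}$, and let $E$ be an exceptional prime divisor. There are an integer $m\ge 2$ and a dense Zariski open set $E^\circ\subset E$ with the following property. If $\gamma$ is an arc in $Y$ with $\gamma(0)\in E^\circ$, and $\ord\gamma^*E$ is finite and divisible by $m$, then $\mu\gamma$ is movable.
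\end{proposition}

\begin{proof}
Let $E_i$ be the exceptional divisors. Over $X$ we have $K_Y+\sum E_i\equiv\sum A(E_i)E_i$ with all $A(E_i)>0$. Hence a $(K_Y+\sum E_i)$--minimal model program over $X$ contracts every $E_i$ after finitely many steps (\cite{BCHM}; \cite{Ko}, Corollary~1.37). Let
\[\varphi:W\lra W'\]
be the step which contracts $E$, and let $G$ be the sum of the other exceptional divisors on $W$. The pair $(W,E+G)$ is $\KQ$--factorial and dlt. The assertion only concerns general points of $E$, so we may prove it on $W$.

By descending induction on the step, the assertion holds for the components of $G$, with a common integer $l$. So there is a closed set $Z\subset W$ of codimension $\ge2$, outside which $W$ and $E+G$ are smooth and $W$ is isomorphic to an open subset of $Y$, such that
\begin{equation}\label{ind}
\parbox{0.8\textwidth}{an arc in $W\setminus(Z\cup E)$ has movable image in $X$ if its order along $G$ is finite and divisible by $l$.}
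\end{equation}
Replacing $l$ by a multiple, we may assume that $-(K_W+E+(1-1/l)G)$ is $\varphi$--ample. This pair is plt. Hence $E$ is normal, and adjunction gives a klt pair $(E,\Theta)$.

\vspace{0.2cm}

We first find rational curves in $E$. At a general point of a prime divisor of $E$ there are two possibilities (\cite{Ko}, 3.35 and 4.16). If the divisor lies in $G$, then $(W,E+G)$ has simple normal crossings and the coefficient of $\Theta$ is $1-1/l$. Otherwise $(W,E)$ is locally the product of a smooth space with a cyclic quotient $\frac1r(1,j)$ of $(\KC^2,\mbox{axis})$, where $\gcd(j,r)=1$, and the coefficient is $1-1/r$.

The components of $Z$ not contained in $E$ meet $E$ in codimension $\geq 2$ in $E$. We can therefore choose an open set $W^\circ\subset W$, containing all points of codimension $\le1$ of $E$, such that the above description holds along $E\cap W^\circ$ and $W^\circ\setminus E$ misses $Z$. Let $\W\to W^\circ$ be the smooth Deligne--Mumford stack given by the quotient charts and the $l$--th root along $G$. The preimage $\E$ of $E$ is a smooth divisor in $\W$, and it is the root stack of $(E\cap W^\circ,\Theta)$.

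Apply Theorem~\ref{free} to a connected component $F$ of a general fiber of $E\to\varphi(E)$. The preimage of $F$ in $\E$ has trivial normal bundle. So we get a free curve $\alpha:\PN_1\to\E$ contracted by $\varphi$. As $-E$ is $\varphi$--ample,
\[\alpha^*\sO_{\W}(\E)\simeq\sO_{\PN_1}(-m)\]
for some $m>0$. Composing $\alpha$ with $z\mapsto z^k$ multiplies $m$ by $k$, so we may take $m\geq 2$. The free deformations of $\alpha$ cover a dense open set $E^\circ\subset E$, which we choose disjoint from $Z\cup G$. Let $\gamma$ be as in the statement. After deforming $\alpha$ and composing with a power map again, we may assume that $\alpha(0)=\gamma(0)$ and $\ord\gamma^*E=m$.

\vspace{0.2cm}

Next we construct a surface containing $\alpha$ and $\gamma$. Let $\W_m\to\W$ be the $m$--th root stack along $\E$, with root divisor $\E_m$. Then $\gamma$ lifts to an arc transversal to $\E_m$. The curve $\alpha$ lifts to $\tilde\alpha:\PN_1\to\E_m$, with $\tilde\alpha^*\sO(\E_m)\simeq\sO(-1)$. The sequence
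\[0\lra\alpha^*T_{\E}\lra\tilde\alpha^*T_{\W_m}\lra\sO_{\PN_1}(-1)\lra0\]
shows $H^1(\tilde\alpha^*T_{\W_m}(k-1))=0$ for all $k\ge1$.

Let $S$ be the blowup of $\Spec\KC[[z,w]]$ at the origin, $P\simeq\PN_1$ the exceptional curve, and $\Gamma$ the strict transform of $\{w=0\}$. The two lifts glue to a morphism $\Gamma+P\to\W_m$. The ideal of $\Gamma+kP$ in $\Gamma+(k+1)P$ is $\sO_P(k-1)$. By the above vanishing the morphism extends successively to all $\Gamma+kP$. Grothendieck's existence theorem turns the induced formal map into a morphism $S\to W^\circ$, and the pullbacks of the root divisors into divisors on $S$.

The pullback of $\E_m$ is effective, contains $P$, and meets $\Gamma$ with multiplicity one. So it has the form $P+P'$ with $P\not\subset P'$. Its degree on $P$ is $-1$, so $P'$ misses $P$, and hence $P'=0$. The pullback of $G$ is divisible by $l$.

Since $\varphi$ contracts the image of $P$, we obtain
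\[\psi:\Spec\KC[[z,w]]\lra W'\]
with three properties: $\psi(z,0)=\varphi\gamma(z)$; the punctured spectrum is mapped to the open subset $W^\circ\setminus E$ of $W'$; and $\psi^*\varphi_*G$ is divisible by $l$.

By Artin's theorem (\cite{Ar}) there is a convergent $\psi$ with the same properties. Indeed, in an affine embedding the first property is an equation $\psi=\varphi\gamma(z)+w\psi_1$. The third is an equation $g(\psi)=\psi_2^{jl}$, where $g$ locally defines a Cartier multiple $j\varphi_*G$. The second says that a certain ideal contains a power of $(z,w)$, and this is preserved by approximation to high order.

For small $w\neq0$, all germs of the disc $z\mapsto\psi(z,w)$ have movable image in $X$ by (\ref{ind}). These discs converge to $\varphi\gamma$ as $w\to0$. Corollary~\ref{closed} finishes the proof.
\end{proof}

\section{Canonical Singularities}

In this section $V$ is a normal affine variety of dimension $n+1\ge3$, and $t$ is a regular function whose zero scheme $X$ is a variety with canonical singularities. We fix a closed point $x\in X$ and shrink $V$ around $x$ when needed. By \cite{Ka}, $V$ has canonical singularities. By inversion of adjunction $(V,X)$ is plt (\cite{KM}, Theorem~5.50). Note that $V$ is smooth along $X_{reg}$.

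We study Weil divisors on $V$ which fail to be Cartier only at $x$. The first case uses the following result of Landi (\cite{La}, Corollary~1.4 and Remark~2.3). For $c(\eta)\le3$, which suffices when $n\le7$, it is contained in \cite{Am}.

\begin{theorem}\label{bound}
If $\eta$ is a non--generic point of a klt variety $Y$, then $\mld_\eta(Y)\le c(\eta)$.
\end{theorem}

\begin{proposition}\label{flop}
Let $D$ be a Weil divisor on $V$ which is $\KQ$--Cartier on $V\setminus\{x\}$ but not at $x$. Then $\mld_x(X)\le\lfloor n/2\rfloor$.
\end{proposition}

\begin{proof}
The algebras $\bigoplus_{k\ge0}\sO_V(\pm kD)$ are finitely generated by \cite{BCHM}. They define small projective modifications $V^\pm\to V$, which are isomorphisms off $x$. The strict transform $D^\pm$ of $\pm D$ on $V^\pm$ is $\KQ$--Cartier and relatively ample. Let $F^\pm$ be the fibers over $x$.

We argue as in \cite{KMM}, Lemma~5-1-17. Let $\tilde V$ be the normalized main component of $V^+\times_VV^-$. The sum of the pullbacks of $D^+$ and $D^-$ to $\tilde V$ is ample over $V$ and supported over $x$. It is not zero, since $\tilde V\to V$ is not finite. So there is a divisor in $\tilde V$ over $x$. It maps finitely to $F^+\times F^-$, whence
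\[\dim F^++\dim F^-\ge n.\]
We may assume $\dim F^+\ge\lceil n/2\rceil$.

The Cartier divisor $X^+=\{t=0\}\subset V^+$ is the strict transform of $X$ and contains $F^+$. The pair $(V^+,X^+)$ is crepant over $(V,X)$, hence plt. So $X^+$ is normal, and $X^+\to X$ is crepant by adjunction. Let $\eta\in X^+$ be the generic point of a component of $F^+$ of maximal dimension. Then
\[\mld_x(X)\le\mld_\eta(X^+)\le n-\dim F^+\le\lfloor n/2\rfloor.\qedhere\]
\end{proof}

If $D$ is $\KQ$--Cartier there is no flop. We use instead holomorphic annuli in $V$ which degenerate into two discs through $x$, and count parameters. The model case is a quotient of $\KC^{n+1}$ by a group acting freely off the origin, where the ages of $g$ and $g^{-1}$ add up to $n+1$. Reading discrepancies from the codimension of families of arcs goes back to \cite{EMY}. For isolated cone singularities, bend and break was used to bound them in \cite{LZ}.

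\begin{proposition}\label{torsion}
Let $D$ be a $\KQ$--Cartier Weil divisor on $V$ which is Cartier on $V\setminus\{x\}$ but not at $x$. Then $\mld_x(X)\le(n-1)/2$.
\end{proposition}

\begin{proof}
We may assume that $D$ is effective and does not contain $X$, and that $rD={\rm div}(h)$, where $r\ge2$ is the index of $D$ at $x$. The point $x$ is singular on $X$. Fix a projective log resolution $\mu:Y\to X$ which is an isomorphism over $X_{reg}$, such that $\mu^{-1}(x)$ is a divisor. Let $E_i$ be the exceptional divisors.

\vspace{0.2cm}

{\em Step 1. Some $\ord_{E_i}(h)$ is not divisible by $r$.} Let $V'\to V$ be the index one cover of $D$. It is \'etale off $x$ and has a single point $x'$ over $x$. Moreover $V'$ is klt, hence Cohen--Macaulay (\cite{KM}, 5.19--5.22). The Cartier divisor $X'=\{t=0\}\subset V'$ is thus normal, and so analytically irreducible at $x'$.

Suppose all $\ord_{E_i}(h)$ are divisible by $r$. Then so is the whole divisor of $h$ on $Y$, and $h^{1/r}$ defines an unramified covering of $Y$. By Takayama's theorem, a resolution of a klt complex space induces an isomorphism of fundamental groups (\cite{Ta}, Theorem~1.1). Hence $h$ has an $r$--th root on a contractible neighborhood of $x$ in $X$. Then $X'$ has $r$ branches at $x'$, a contradiction.

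Choose $E_i$ such that $\nu=\ord_{E_i}(h)$ is not divisible by $r$. Its center is $x$, since $D$ is Cartier elsewhere. Let $\gamma$ be the image in $X$ of an arc transversal to $E_i$ at a general point. By Proposition~\ref{move}, there is an $m\ge2$ such that
\[\gamma(0)=x,\qquad\ord(h\gamma)=\nu,\qquad\gamma(z^m)\mbox{ is movable}.\]

Take a projection $(y_1,\dots,y_n)$ of $X$ adapted to $\gamma$ and vanishing at $x$, and extend the $y_i$ to $V$. We replace $V$ by an analytic neighborhood of $x$, embedded in some affine space, on which
\[q=(y_1,\dots,y_n,t):V\lra B\subset\KC^{n+1}\]
is finite onto a ball, with $q^{-1}(0)=\{x\}$. The map $q$ is \'etale at the points of $X$ where $q|_X$ is. So there is a function $\delta$ vanishing on the branch locus with $\delta q\gamma\not\equiv0$. Let $R$ be the ramification divisor of $q$. It is $\KQ$--Cartier, and we may assume that a multiple of it is principal. Its restriction to $X$ is the ramification divisor of $q|_X$. Put
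\[e=m\ord(\delta q\gamma),\qquad\kappa=m\ord\gamma^*R,\]
and fix an integer $d\ge e+\kappa+e\max_iA(E_i)$.

\vspace{0.2cm}

{\em Step 2. A family of annuli.} Fix a small $\varepsilon>0$. For $|\tau|\ll\varepsilon$ put
\[C_\tau=\{(u,v)\mid uv=\tau^m,\ |u|,|v|\le\varepsilon\}.\]
This is an annulus for $\tau\neq0$ and a union of two discs for $\tau=0$. Define $f_\tau:C_\tau\to X$ by
\[f_\tau(u,v)=\gamma\Big(u+\frac{(v+\tau)^m-\tau^m}{v}\Big).\]
The argument of $\gamma$ is a polynomial in $u,v,\tau$. On $C_0$ it equals $u+v^{m-1}$. On $C_\tau$, $\tau\ne0$, it equals $(v+\tau)^m/v$. So for $\tau\neq0$ the function $\delta qf_\tau$ has a single zero, of order $e$, at $v=-\tau$. In a suitable local coordinate the germ of $f_\tau$ there is $\gamma(z^m)$, which is movable.

Let $\Lambda$ be the space of polynomial maps
\[a=a_0+\sum_{i=1}^d(a_i'u^i+a_i''v^i)\]
with values in $\KC^{n+1}$. It has dimension $(n+1)(2d+1)$. The functions $\delta qf_0$ and $hf_0$ have no zeros on the two collars $|u|\ge\varepsilon/2$ and $|v|\ge\varepsilon/2$. So for small $(\tau,a)\in\KC\times\Lambda$ the map $qf_\tau+a$ has unique lifts to $V$ on the collars which are close to $f_0$. Let $Z$ be the set of those $(\tau,a)$ for which these lifts extend to a holomorphic map
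\[f_{\tau,a}:C_\tau\lra V.\]

The set $Z$ is analytic. Indeed, let $\sum\alpha_iu^i$ and $\sum\beta_iv^i$ be the Laurent expansions of the two lifts. Their coefficients are holomorphic in $(\tau,a)$, and $Z$ is given by
\[\alpha_0=\beta_0,\qquad\alpha_{-i}=\tau^{mi}\beta_i,\qquad\beta_{-i}=\tau^{mi}\alpha_i\qquad(i\ge1).\]
The extension is then $\alpha_0+\sum_{i\ge1}(\alpha_iu^i+\beta_iv^i)$. It depends holomorphically on $(\tau,a)$. By the identity theorem it has values in $V$ and lifts $qf_\tau+a$.

We shrink the parameter space so that all irreducible components of $Z$ contain the origin. The argument principle, applied on the two boundary circles, gives for all $(\tau,a)\in Z$
\begin{equation}\label{degrees}
\deg f_{\tau,a}^*R=\kappa,\qquad\deg{\rm div}(\delta qf_{\tau,a})=e.
\end{equation}
For $\tau=0$ the degrees are summed over the two discs. Also, $hf_{\tau,a}$ has winding number $\nu$ along $|u|=\varepsilon$.

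\vspace{0.2cm}

{\em Step 3. A large component of $Z$.} Fix a small $\tau\ne0$ and use $v$ as coordinate on $C_\tau$. Since $d\geq e$, Lemma~\ref{patch} gives a point $(\tau,a)\in Z$ such that $f=f_{\tau,a}$ has values in $V_{reg}$. We claim that $Z$ has codimension at most $\kappa$ at this point.

Let $U_j$ be small disjoint closed discs around the zeros $v_j$ of $\delta qf$, each mapped by $f$ into a coordinate chart of $V_{reg}$. Consider $g\mapsto qg$ near $f|_{U_j}$, on the Banach space of continuous maps $U_j\to\KC^{n+1}$ which are holomorphic in the interior. Its derivative is multiplication by the Jacobian matrix of $q$ along $f$. This is injective with cokernel of dimension $\kappa_j=\ord_{v_j}f^*R$. By the inverse function theorem, a neighborhood of $f|_{U_j}$ is mapped isomorphically onto a submanifold of codimension $\kappa_j$.

For $(\tau',a')$ near $(\tau,a)$, it thus takes $\sum\kappa_j=\kappa$ holomorphic equations to ensure that $qf_{\tau'}+a'$ has a lift close to $f$ on every $U_j$. Away from the $v_j$ such a lift exists and is unique. The lifts glue, which proves the claim.

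Let $M$ be an irreducible component of $Z$ through $(\tau,a)$ with
\[\dim M\ge1+(n+1)(2d+1)-\kappa.\]
The points of $M$ with $\tau=0$, or whose curve passes through $x$, form an analytic subset by the proper mapping theorem. It does not contain the chosen point. So annuli avoiding $x$ are dense in $M$.

\vspace{0.2cm}

{\em Step 4. For $(0,a)\in M$ the node of $C_0$ is mapped to $x$.} Suppose not. Then $D$ is Cartier at the image of the node. So the winding number of $hf_{0,a}$ along a small circle $|u|=\varepsilon'$ is divisible by $r$. The same holds for a nearby annulus $f_{\tau',a'}$ avoiding $x$. All zeros of $hf_{\tau',a'}$ have order divisible by $r$, because $D$ is Cartier off $x$. So the winding number $\nu$ along $|u|=\varepsilon$ is divisible by $r$ as well, a contradiction.

It follows that $a_0=0$ on $M\cap\{\tau=0\}$. The vanishing of the last coordinate $tf_{0,a}$ of $a$ therefore imposes only $2d$ further equations, and they hold at the origin. We obtain an irreducible analytic set $N\subset M$ parametrizing pairs of discs {\em in $X$} with center $x$, such that
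\begin{equation}\label{lower}
\dim N\ge(n+1)(2d+1)-\kappa-2d=2nd+n+1-\kappa.
\end{equation}

\vspace{0.2cm}

{\em Step 5. An upper bound for $\dim N$.} Consider the family of $u$--discs over $N_{reg}$. It lifts meromorphically to $Y$. The indeterminacy locus has codimension $\ge2$ and avoids the collar, so it does not dominate $N$. Over a small open set $N^\circ\subset N_{reg}$ we therefore have a holomorphic family of discs $\tilde f_a$ in $Y$. After shrinking $N^\circ$,
\[\tilde f_a^*E_i=\sum_{j=0}^{k'}c_{ij}\,[u_j(a)],\]
where the $c_{ij}\geq 0$ are constant, the $u_j$ are holomorphic with pairwise distinct values, $u_0\equiv0$, and $\sum_ic_{ij}>0$ for each $j$.

Fix $a\in N^\circ$. The differential of $(y_1,\dots,y_n)\circ\mu$ induces an injection of sheaves on the disc
\[J':\tilde f_a^*T_Y(-\log\textstyle\sum E_i)\lra\sO^{\oplus n}.\]
Its determinant has divisor $\tilde f_a^*(\mu^*R+\sum A(E_i)E_i)$. If $\kappa'$ denotes the degree of $R$ on this disc, the cokernel of $J'$ has length
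\begin{equation}\label{length}
\lambda'=\kappa'+\sum_{i,j}c_{ij}A(E_i)\ge\kappa'+\mld_x(X)+k'.
\end{equation}
Here the terms with $j=0$ contribute at least $\mld_x(X)$, since $\tilde f_a(0)$ lies on a divisor with center $x$. Every other $j$ contributes at least $1$, since $X$ is canonical.

As $\delta q\mu$ vanishes on all $E_i$, we have $\sum c_{ij}\le e$ by (\ref{degrees}). Hence $\lambda'\le d$. The cokernel is killed by a monic polynomial of degree $\lambda'$, so the polynomial maps of degree $\le d$ surject onto it. Those which lie in the image of $J'$ thus form a space of dimension $n(d+1)-\lambda'$. The $v$--discs give in the same way $v_j$, $k''$, $J''$, $\kappa''$ and $\lambda''$, with $\kappa'+\kappa''=\kappa$.

A tangent vector of $N^\circ$ at $a$ is a pair $(\dot a'(u),\dot a''(v))$ of polynomial maps of degree $\le d$ to $\KC^n$. Suppose it is killed by all $du_j$ and $dv_j$, which amounts to at most $k'+k''$ linear conditions. A local equation of $E_i$ pulls back to a unit times $(u-u_j)^{c_{ij}}$. Its logarithmic derivative in the direction of our vector is then holomorphic. So the derivative of $\tilde f_a$ is a section of $\tilde f_a^*T_Y(-\log\sum E_i)$, and $\dot a'$ lies in the image of $J'$. Likewise $\dot a''$ lies in the image of $J''$. With (\ref{length}) we get
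\[\dim N\le k'+k''+2n(d+1)-\lambda'-\lambda''\le2nd+2n-\kappa-2\mld_x(X).\]
Comparison with (\ref{lower}) gives $2\mld_x(X)\le n-1$.
\end{proof}

\section{Singularities of Large Discrepancy}

From now on $X$ is a projective variety with canonical singularities. The inequality $(*)$ will only be needed at certain points, and we split it into two conditions.
\begin{enumerate}
\item[(A)] $X$ is terminal, and $\mld_\xi(X)>\lfloor c(\xi)/2\rfloor$ whenever $\xi$ is a generic point of the non--$\KQ$--Cartier locus of a Weil divisor on $X$.
\item[(B)] $\mld_\xi(X)>(c(\xi)-1)/2$ whenever $\xi$ is a generic point of the non--Cartier locus of a $\KQ$--Cartier Weil divisor on $X$.
\end{enumerate}
Both follow from $(*)$. Condition (A) also holds for every $\KQ$--factorial terminal variety. Both hold for terminal local complete intersections, where only points with $c(\xi)=3$ have to be tested (\cite{Gr}, XI, Th\'eor\`eme~3.13).

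\begin{proposition}\label{cartier}
Let $\X\to T$ be a flat projective morphism from a normal variety to a smooth algebraic curve, with $X$ as a fiber. Let $D$ be a Weil divisor on $\X$ which is Cartier on $\X\setminus X$.
\begin{enumerate}
\item If {\rm (A)} holds, then $D$ is $\KQ$--Cartier.
\item If {\rm (B)} holds and $D$ is $\KQ$--Cartier, then $D$ is Cartier.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $X$ is not a component of $D$. Suppose the conclusion fails, and let $\xi$ be a generic point of the locus where it does. Then $\xi$ is a singular point of $X$. Put $c=c(\xi)$. In case (1) we replace $D$ by a multiple, so that in both cases $D$ is Cartier on the punctured spectrum of $\sO_{\X,\xi}$.

If $c\ge3$, then $\sO_{X,\xi}$ has depth $\ge3$. By the local Lefschetz theorem, restriction between the Picard groups of the punctured spectra of $\sO_{\X,\xi}$ and $\sO_{X,\xi}$ is injective (\cite{Gr}, XI, Lemme~3.16). So $D|_X$ is not $\KQ$--Cartier at $\xi$ in case (1), and not Cartier in case (2). The inequality in (A), respectively (B), therefore holds at $\xi$. If $c=2$, we are in case (2), and the inequality reads $1>1/2$.

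Cut $\X$ by $\dim\overline{\{\xi\}}$ very general hyperplanes. Let $V$ be a small affine neighborhood, in the intersection, of a point $x\in\overline{\{\xi\}}$. Restricting a log resolution shows that $X\cap V$ is canonical of dimension $c$, with $\mld_x(X\cap V)=\mld_\xi(X)$. For every $k$ the sheaf $\sO_{\X}(kD)|_V$ is reflexive, hence equal to $\sO_V(kD|_V)$. Counting generators, $kD|_V$ is Cartier at $x$ if and only if $kD$ is. Now Proposition~\ref{flop} in case (1), and Proposition~\ref{torsion} in case (2), contradict the inequality at $\xi$.
\end{proof}

\begin{corollary}
If $X$ satisfies $(*)$ and all other fibers of $\X\to T$ are smooth, then $\X$ is locally factorial.
\end{corollary}

We return to deformations over the disc. The Fano property only enters through $H^1(X,\sO_X)=H^2(X,\sO_X)=0$, which holds for almost Fano $X$ by Kawamata--Viehweg vanishing.

\begin{theorem}\label{pic}
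Let $X$ be a projective variety with canonical singularities and $H^1(X,\sO_X)=H^2(X,\sO_X)=0$, and let $\X\to\Delta$ be a deformation of $X$. After shrinking $\Delta$ we have $\Pic(\X)\simeq\Pic(X)$, and the restriction $\Pic(\X)\to\Pic(\X_t)$ is injective for all $t$. Its cokernel is finite if {\rm (A)} holds, and torsion free if {\rm (B)} holds.

In particular, if $X$ satisfies $(*)$, then for all $t\in\Delta$
\[\Pic(X)\simeq\Pic(\X)\simeq\Pic(\X_t).\]
\end{theorem}

As observed in \cite{JR}, the closure of a divisor on $\X\setminus X$ need not be analytic. We avoid this difficulty by passing to the Picard scheme of an algebraic family.

\begin{proof}
Shrink $\Delta$ so that all fibers are normal and connected with $H^1(\sO)=H^2(\sO)=0$, so that $X$ is a deformation retract of $\X$, and so that $\pi$ is topologically locally trivial over $\Delta\setminus\{0\}$. As in \cite{JR}, the exponential sequence gives
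\[\Pic(\X)\simeq H^2(\X,\KZ)\simeq H^2(X,\KZ)\simeq\Pic(X),\]
and $\Pic(\X_t)\simeq H^2(\X_t,\KZ)$. In particular, all these groups are finitely generated.

We may assume that $\X$ is given by a holomorphic map from $\Delta$ to a Hilbert scheme. Normalizing the Zariski closure of the image, we write $\X$ as the pullback of a flat projective family $\U\to S$ over a normal variety, along a holomorphic map $\sigma:\Delta\to S$. We restrict $S$ to the open set where the fibers are normal and connected with $H^1(\sO)=H^2(\sO)=0$.

The Picard scheme $P=\Pic_{\U/S}$ then exists and is separated and \'etale over $S$, and its connected components are of finite type (\cite{Kl}, 4.8, 5.11, 5.19, 6.20). Since universal bundles exist \'etale locally, Chern classes identify the sheaf of local lifts of $\sigma$ to $P$ with $R^2\pi_*\KZ$. Two lifts over $\Delta$ which agree at one point agree everywhere. So a line bundle on $\X$ which is trivial on $\X_t$ is trivial on $X$, and hence trivial. This proves injectivity.

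\vspace{0.2cm}

Let $\bar P$ be the disjoint union of the normalizations of $S$ in the function fields of the components of $P$. By Zariski's Main Theorem, $P$ is open and dense in $\bar P$. Multiplication by an integer $k\ge1$ extends to a morphism $[k]:\bar P\to\bar P$.

Let $L\in\Pic(\X_t)$, $t\neq0$. Parallel transport along the radius from $t$ towards $0$ defines a path in $P$. As the components of $\bar P$ are finite over $S$, this path converges to a point $p\in\bar P$ over $\sigma(0)$. If $L$ extends to $\X$, then $p\in P$. Conversely, a point $p\in P$ is a line bundle on $X$. It extends to $\X$, and the corresponding lift of $\sigma$ agrees with our path near $0$, hence along the whole radius. Applying this to $L^{\otimes k}$ we find
\begin{equation}\label{one}
L^{\otimes k}\mbox{ extends to }\X\quad\Longleftrightarrow\quad[k]p\in P.
\end{equation}

Choose a smooth algebraic curve $(T,0)\to(\bar P,p)$ which maps $T\setminus\{0\}$ to $P$. After a finite base change and shrinking $T$, the latter map is given by a line bundle on $\U_T\setminus X$. The variety $\U_T$ is normal, and the line bundle extends to a Weil divisor $D$ on it. Then
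\begin{equation}\label{two}
[k]p\in P\quad\Longleftrightarrow\quad kD\mbox{ is Cartier}.
\end{equation}
Indeed, if $kD$ is Cartier, it defines a map $T\to P$, which sends $0$ to $[k]p$ because $\bar P$ is separated. If $[k]p\in P$, then \'etale locally on $T$ the divisor $kD$ is linearly equivalent to a Cartier divisor up to a multiple of $X$, and $X$ is Cartier.

By (\ref{one}) and (\ref{two}), $L^{\otimes k}$ extends to $\X$ exactly when $kD$ is Cartier. Now apply Proposition~\ref{cartier}. Under (A), some power of $L$ extends. Under (B), $L$ extends as soon as some power does.
\end{proof}

Recall that the {\em index} of a Gorenstein almost Fano variety is the largest integer dividing its canonical class in the Picard group.

\begin{corollary}\label{low}
The Picard group is constant in every deformation of a terminal almost Fano threefold. The index is constant in every deformation of a terminal Gorenstein almost Fano fourfold.
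\end{corollary}

\begin{proof}
A terminal threefold satisfies $(*)$. On a terminal Gorenstein fourfold $\mld_\xi\ge2$ at all singular points, so (B) holds.
\end{proof}

\section{Singularities on the Borderline}

We conclude with examples where equality holds in (A) or (B). All are cones. Let $S$ be a Fano manifold with $-K_S\sim_{\KQ}aH$ for an ample line bundle $H$, and let $X$ be the normal projective cone over $(S,H)$. Then $X$ is Fano, $\Pic(X)$ is generated by the section at infinity, and the minimal log discrepancy at the vertex is $a$ (compare \cite{Ko}, \S 3.1).

\begin{example}\label{rank}
Let $n\ge2$ and $k=\lfloor n/2\rfloor$. Write $Q_j$ for the smooth quadric of dimension $j$, and put
\[M=\PN_k\times\PN_k\quad(n=2k),\qquad M=\PN_k\times Q_{k+1}\quad(n=2k+1).\]
In both cases $-K_M=(k+1)H$ for $H=\sO(1,1)$. Let $S\in|H|$ be smooth, so that $-K_S=kH|_S$, and let $X$ be the cone over $S$. The coordinate ring of $(M,H)$ is Cohen--Macaulay. So $X$ is a hyperplane section of the cone over $M$, and moving the hyperplane off the vertex smooths $X$ to $M$.

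Thus $X$ is a Gorenstein Fano $n$--fold with a single singular point $x$, and
\[\mld_x(X)=\lfloor n/2\rfloor,\qquad{\rm rk}\,\Pic(X)=1,\qquad{\rm rk}\,\Pic(\X_t)\ge2.\]
So $(*)$ is sharp in every dimension. For $n\ge4$ the singularity is terminal. Hence the hypothesis ``terminal Gorenstein'' of \cite{JR} is not sufficient in any dimension above three. The cases $n=2,3$ appear in \cite{JR}, and the even dimensional families in \cite{To}, \S 1.
\end{example}

\begin{example}
It is not enough to test $(*)$ at closed points. Take $X$ as above with $n=2k$, and consider $X\times\PN_j$ for $j\ge1$. A singular point of codimension $2k+i$ has minimal log discrepancy $k+i$. So $(*)$ fails only at the generic point of the singular locus, and the Picard number still jumps.
\end{example}

\begin{example}
For $n\ge3$ consider
\[\X=\{x_0^2+\dots+x_n^2=tw\}\subset\PN(1,\dots,1,2)\times\Delta.\]
The case $n=4$ occurs in \cite{To}, \S 2. The general fiber is $\PN_n$. The central fiber $X$ is the cone over $(Q_{n-1},\sO(2))$, and its vertex has
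\[\mld_x(X)=(n-1)/2.\]
The generator $\sO(2)$ of $\Pic(X)$ deforms to $\sO_{\PN_n}(2)$. Hence $\Pic(\X_t)/\Pic(X)\simeq\KZ/2\KZ$, and the bound in (B) is sharp.

For $n\ge4$ the variety $X$ is terminal and $\KQ$--factorial, so (A) alone does not make the Picard group constant. For $n=5$ it is also Gorenstein, and the index jumps from $3$ to $6$. The second part of Corollary~\ref{low} therefore does not extend to fivefolds.
\end{example}

\begin{thebibliography}{BCHM}

\bibitem[Am]{Am} F. Ambro, On minimal log discrepancies. Math. Res. Lett. 6 (1999), 573--580.

\bibitem[Ar]{Ar} M. Artin, On the solutions of analytic equations. Invent. Math. 5 (1968), 277--291.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, Existence of minimal models for varieties of log general type. J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[CT]{CT} J.-C. Chen, H.-H. Tseng, Klt weak log Fano orbifolds are Campana rationally connected. arXiv:2611.15191.

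\bibitem[dFH]{dFH} T. de Fernex, C. Hacon, Deformations of canonical pairs and Fano varieties. J. Reine Angew. Math. 651 (2011), 97--126.

\bibitem[EMY]{EMY} L. Ein, M. Musta\c{t}\u{a}, T. Yasuda, Jet schemes, log discrepancies and inversion of adjunction. Invent. Math. 153 (2003), 519--535.

\bibitem[Gr]{Gr} A. Grothendieck, Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2). North-Holland, 1968.

\bibitem[JR]{JR} P. Jahnke, I. Radloff, Terminal Fano threefolds and their smoothings. arXiv:math/0601769.

\bibitem[Ka]{Ka} Y. Kawamata, Deformations of canonical singularities. J. Amer. Math. Soc. 12 (1999), 85--92.

\bibitem[KMM]{KMM} Y. Kawamata, K. Matsuda, K. Matsuki, Introduction to the minimal model problem. Adv. Stud. Pure Math. 10 (1987), 283--360.

\bibitem[Kl]{Kl} S. Kleiman, The Picard scheme. In: Fundamental algebraic geometry, Math. Surveys Monogr. 123, AMS, 2005. Numbering as in arXiv:math/0504020.

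\bibitem[Ko]{Ko} J. Koll\'ar, Singularities of the minimal model program. Cambridge Univ. Press, 2013.

\bibitem[KM92]{KM92} J. Koll\'ar, S. Mori, Classification of three-dimensional flips. J. Amer. Math. Soc. 5 (1992), 533--703.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, Birational geometry of algebraic varieties. Cambridge Univ. Press, 1998.

\bibitem[La]{La} A. Landi, Minimal log discrepancies are lower semicontinuous and bounded. arXiv:2611.30971.

\bibitem[LZ]{LZ} C. Li, Z. Zhou, Minimal log discrepancy and orbifold curves. Preprint, 2025.

\bibitem[Ta]{Ta} S. Takayama, Local simple connectedness of resolutions of log-terminal singularities. Internat. J. Math. 14 (2003), 825--836.

\bibitem[To]{To} B. Totaro, Jumping of the nef cone for Fano varieties. J. Algebraic Geom. 21 (2012), 375--396.

\bibitem[Wi]{Wi} J. Wi\'sniewski, On a conjecture of Mukai. Manuscripta Math. 68 (1990), 135--141.

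\bibitem[Xu]{Xu} Z. Xu, Free rational curves on singular Fano varieties. arXiv:2611.30137.

\end{thebibliography}

\end{document}
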